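# Commutative quotients of $H\mathbb F_p\wedge H\mathbb F_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beaudry, Hill, Lawson, Shi and Zeng realized certain quotients of the mod 2 dual Steenrod algebra as associative algebras over $H\mathbb F_2\wedge H\mathbb F_2$. Hill and Lawson extended the basic family to odd primes. We prove that these algebras are $E_\infty$, using stabilizations of divided power functors. At the prime 2 we determine exactly which quotients by Milnor generators and their conjugates admit a unital multiplication, and show that all of those are $E_\infty$. We also classify the Dyer–Lashof invariant primes of the mod 2 dual Steenrod algebra, and all of its reduced Noetherian quotients that have an $E_\infty$ realization.

## 1. Introduction

Let $\mathbb F=\mathbb F_p$, $H=H\mathbb F_p$ and $A=H\wedge H$. Write $\xi_i,\tau_i$ for Milnor's generators of $A_*$, and $\zeta_i$ for the conjugate of $\xi_i$. A bar denotes conjugation, which is induced by the swap automorphism of $A$. For $k\ge0$ put
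$$
\mathfrak a_k=\begin{cases}(\xi_{k+1},\xi_{k+2},\dots)&p=2,\\ (\tau_k,\tau_{k+1},\dots,\ \xi_{k+1},\xi_{k+2},\dots)&p\text{ odd}.\end{cases}
$$
Let $A/\!/\alpha$ be the universal associative $A$-algebra with a nullhomotopy of $\alpha$. Put $A\langle k\rangle=A/\!/\xi_{k+1}$ if $p=2$, and $A\langle k\rangle=A/\!/\tau_k$ if $p$ is odd. The module $A/(x_1,x_2,\dots)$ is the smash product over $A$ of the mapping cones $A/x_i$.

### Previously known results

**(K1)** $\pi_*A\langle k\rangle=A_*/\mathfrak a_k$. This is [BHLSZ, Theorem 1.2] for $p=2$ and [HL, Theorem 8.9] for odd $p$.

The remaining results are for $p=2$.

**(K2)** The sequence $\zeta_{m+1},\dots,\zeta_{m+k}$ is regular in $A_*/\mathfrak a_k$. The quotient is $A_*/(\mathfrak a_k+\bar{\mathfrak a}_m)$, and its top degree is $2(2^k-1)(2^m-1)$ [BHLSZ, Theorem 1.4].

**(K3)** The modules $A\langle k\rangle/(\zeta_{m+1},\dots,\zeta_{m+k+n})$ are associative $A$-algebras, obtained as Postnikov truncations of $A\langle k\rangle\wedge_A\overline{A\langle m\rangle}$ [BHLSZ, Theorems 1.5 and 5.9].

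**(K4)** Multiplication by $\xi_i$ is a nonzero $A$-module self-map of $A/\xi_i$. If $A/(\xi_i: i\in I)$ has a unital multiplication, then $i\in I$ implies $i+1\in I$ [BHLSZ, Theorems 1.1 and 2.9].

**(K5)** If $\alpha$ is homogeneous and $\alpha\equiv\xi_{k+1}$ modulo decomposables, then $\mathbb F_2[\xi_1,\dots,\xi_k]\to\pi_*(A/\!/\alpha)$ is an isomorphism [BHLSZ, Corollary 3.8].

To my knowledge, associativity was the best known structure on $A\langle k\rangle$ for $k\geq2$. Burklund's general theorem [Bu] gives $E_n$-structures, for finite $n$, on quotients by sufficiently high powers of an element. It does not apply to these quotients.

### New results

**Theorem A.** *For every prime $p$ and every $k\ge0$, the associative $A$-algebra $A\langle k\rangle$ refines to an $E_\infty$-$A$-algebra, namely the stabilization of the divided power functor $\Gamma^{p^k}$. These form a tower of $E_\infty$-$A$-algebras*
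$$\cdots\to A\langle2\rangle\to A\langle1\rangle\to A\langle0\rangle=H$$
*with limit $A$. The same holds for the conjugates $\overline{A\langle k\rangle}$.*

Consequently the algebras in (K3), and the maps to them from $A\langle k\rangle\wedge_A\overline{A\langle m\rangle}$, are $E_\infty$ (Proposition 3.2).

The next theorem settles the existence of multiplications on all quotients by Milnor generators and their conjugates. A *unital multiplication* on an $A$-module $X$ is a map $X\wedge_AX\to X$ with a two-sided unit in the homotopy category of $A$-modules. No associativity is assumed.

**Theorem B.** *Let $p=2$, let $I,J$ be sets of positive integers, and let $X=A/(\xi_i,\zeta_j: i\in I,\ j\in J)$. The following are equivalent.*

1. *$X$ admits a unital multiplication.*
2. *$X$ admits an $E_\infty$-$A$-algebra structure.*
3. *One of the following holds.*
   - *One of $I,J$ is empty, and the other is empty or of the form $\{k+1,k+2,\dots\}$.*
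   - *Both are nonempty and, with $k+1=\min I$ and $m+1=\min J$,*
$$\{k+1,\dots,k+m\}\subset I,\qquad \{m+1,\dots,k+m\}\subset J,\qquad \{i: i>k+m\}\subset I\cup J.\tag{1}$$

Finally we consider general ideals at $p=2$. Put
$$\xi(x)=x+\sum_{i\ge1}\xi_ix^{2^i},\qquad a(x)=x+\sum_{i=1}^ka_ix^{2^i},\qquad b(x)=x+\sum_{j=1}^mb_jx^{2^j},$$
with $|a_i|=|b_i|=2^i-1$. Let $\mathfrak p_{k,m}$ be the kernel of the graded ring map
$$A_*\to\mathbb F_2[a_1,\dots,a_k,b_1,\dots,b_m],\qquad \xi\mapsto a\circ b^{-1}.\tag{2}$$
It is a homogeneous prime, with $\mathfrak p_{k,0}=\mathfrak a_k$ and $\mathfrak p_{0,m}=\bar{\mathfrak a}_m$. Call a homogeneous ideal *invariant* if it is closed under the Dyer–Lashof operations. The *kernel* of an $A$-algebra $B$ means the kernel of $A_*\to\pi_*B$.

**Theorem C.** *Let $p=2$.*

1. *The invariant primes of $A_*$ are exactly $0$ and the $\mathfrak p_{k,m}$ for $k,m\ge0$. Each is the kernel of an $E_\infty$-$A$-algebra. Moreover, $\mathfrak p_{k,m}\subset\mathfrak p_{k',m'}$ if and only if $k\ge k'$ and $m\ge m'$.*
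2. *The radical of the kernel of a nonzero $E_\infty$-$A$-algebra is $0$ or a finite intersection of ideals $\mathfrak p_{k,m}$. Every such intersection is the kernel of an $E_\infty$-$A$-algebra.*
3. *A nonzero reduced Noetherian graded quotient $A_*/\mathfrak b$ is the homotopy $A_*$-algebra of an $E_\infty$-$A$-algebra if and only if $\mathfrak b=\mathfrak a_k\cap\bar{\mathfrak a}_m$ for some $k,m\ge0$.*
4. *For $\alpha$ as in (K5), $A/\!/\alpha$ admits an $E_\infty$-$A$-algebra structure if and only if $\alpha=\xi_{k+1}$ or $\alpha=\zeta_{k+1}$.*

Part 4 shows that Theorem A depends on the exact generator killed. For example, $A/\!/\xi_3$ is $E_\infty$, while $A/\!/(\xi_3+\xi_1^7)$ is not. I do not address uniqueness of the $E_\infty$-structures.

### Sources of the methods

Stable derived functors are due to Dold and Puppe [DP]. Their additive structure for divided powers, and its relation to the Steenrod algebra, are classical; see [Be] and [BMT]. I include a proof of the precise form needed, using the Koszul–de Rham method of Franjou, Lannes and Schwartz [FLS].

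Multiplicative structures on stabilizations appear in work of Schwede [S] and Kaledin [K, §5]. The case $k=1$ is closely related to Kaledin's stabilized cyclic power functor and to the Tate-valued Frobenius [NS]. The obstruction class in Lemma 3.3 follows Strickland [St]. Section 4 starts from formulas of Steinberger and of Bisson and Joyal.

## 2. Divided powers: proof of Theorem A

### The construction

Let $\mathcal V$ be the category of finite-dimensional $\mathbb F$-vector spaces. For a pointed set $X$, let $\tilde{\mathbb F}[X]$ be the vector space on $X$ modulo the basepoint. Put $S^r=(\Delta^1/\partial\Delta^1)^{\wedge r}$ and $K_r=\tilde{\mathbb F}[S^r]$. The simplicial vector space $K_r$ is a model for $K(\mathbb F,r)$.

Call a functor $G:\mathcal V\to\mathcal V$ *reduced* if $G(0)=0$. For such a functor, $X\mapsto G(\tilde{\mathbb F}[X])$ is a Segal $\Gamma$-space. Its associated spectrum is the *stabilization* $\partial G$. The $r$-th space of $\partial G$ is $G(K_r)$, so
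$$\pi_j\partial G=\operatorname{colim}_r\pi_{j+r}G(K_r).$$
For example, $\partial(\mathrm{id})=H$.

If $G$ is lax symmetric monoidal, this $\Gamma$-space is a commutative $\Gamma$-ring. That is, it is lax symmetric monoidal for the smash product of pointed sets. Evaluation on spheres takes commutative $\Gamma$-rings functorially to commutative orthogonal ring spectra [MMSS], and hence to $E_\infty$-rings. Maps of $\Gamma$-rings are maps of pointed sets and need not be linear.

We apply this to the functors
$$\Phi(V)=\tilde{\mathbb F}[V],\qquad \Gamma^n(V)=(V^{\otimes n})^{\Sigma_n}\quad(n\ge1).$$
The product on $\Phi$ is $[v]\otimes[w]\mapsto[v\otimes w]$. The product on $\Gamma^n$ is the restriction of $V^{\otimes n}\otimes W^{\otimes n}\cong(V\otimes W)^{\otimes n}$. Both functors are lax symmetric monoidal, and
$$q_n:\Phi\to\Gamma^n,\qquad [v]\mapsto v^{\otimes n},$$
is a monoidal natural transformation.

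There are two maps of commutative $\Gamma$-rings $\tilde{\mathbb F}[X]\to\Phi(\tilde{\mathbb F}[X])$, namely
$$\eta_L\Big(\sum c_xx\Big)=\sum c_x[x],\qquad \eta_R(v)=[v].$$
They induce an $E_\infty$ map from the coproduct $A=H\wedge H$ to $\partial\Phi$. Its underlying map is the standard equivalence from $H\wedge E$ to the levelwise linearization $\tilde{\mathbb F}[E]$, for $E=H$. Thus $A\simeq\partial\Phi$ as $E_\infty$-rings.

It follows that $\partial q_n$ makes $\partial\Gamma^n$ an $E_\infty$-$A$-algebra. On $\pi_j$, its unit is the colimit of the maps
$$(q_n)_*:\tilde H_{j+r}(K_r;\mathbb F)=\pi_{j+r}\Phi(K_r)\longrightarrow\pi_{j+r}\Gamma^n(K_r).\tag{3}$$

We will show that for $n=p^k$ the unit is surjective with kernel $\mathfrak a_k$. For every $p$, including $2$, the Poincaré series of $A_*/\mathfrak a_k$ is
$$\Pi_k(t)=\prod_{i=1}^k\frac{1+t^{2p^{i-1}-1}}{1-t^{2p^i-2}}.$$

### The ideal maps to zero

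**Lemma 2.1.** *The map $A_*\to\pi_*\partial\Gamma^{p^k}$ kills $\mathfrak a_k$.*

*Proof.* The normalized chain complex of $\Gamma^n(K_r)$ embeds in that of $K_r^{\otimes n}=\tilde{\mathbb F}[S^{rn}]$. It therefore vanishes above degree $rn$.

We use Milnor's definition of the generators [Mi]. For $p=2$, the element $\xi_i$ is the stabilization of a class in $\tilde H_{2^i}(K_1)$. Its image under (3) is zero when $2^i>2^k$.

For odd $p$, the element $\tau_i$ comes from $\tilde H_{2p^i}(K_1)$, and $\xi_i$ comes from $\tilde H_{2p^i}(K_2)$. Their images vanish when $2p^i>p^k$ and $2p^i>2p^k$, respectively. This covers all generators of $\mathfrak a_k$. ∎

### An upper bound for the target

The spectrum $\partial G$ is represented by the chain complex $\operatorname{colim}_r N(G(K_r))[-r]$, where $N$ denotes normalized chains. This complex is exact in $G$. Taking total complexes extends $\partial$ to bounded complexes of reduced functors.

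By the Dold–Kan correspondence, $K_r$ is simplicially homotopy equivalent to a simplicial vector space that vanishes below degree $r$. Functors applied levelwise preserve simplicial homotopies. So $G(K_r)$ has no homotopy below degree $r$, and $\partial G$ is connective. If $G$ and $G'$ are both reduced, then $G(K_r)\otimes G'(K_r)$ has no homotopy below degree $2r$. Hence
$$\partial(G\otimes G')\simeq0.\tag{4}$$

**Lemma 2.2.** *The Poincaré series of $\pi_*\partial\Gamma^{p^k}$ is coefficientwise at most $\Pi_k(t)$.*

*Proof.* We use two standard facts about $\Omega^i_n=\mathrm{Sym}^{n-i}\otimes\Lambda^i$; see [FLS].

- For $n\ge1$, the Koszul differential makes $\Omega^\bullet_n$ exact.
- For the de Rham differential, the Cartier isomorphism gives $H^i(\Omega^\bullet_{pn})\cong\Omega^i_n$. This is natural on $\mathcal V$, since the Frobenius twist is trivial over $\mathbb F_p$.

The duality $G\mapsto(V\mapsto G(V^*)^*)$ exchanges $\mathrm{Sym}^n$ with $\Gamma^n$ and preserves $\Lambda^n$. The dual Koszul complex is the exact sequence
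$$0\to\Gamma^n\to\Gamma^{n-1}\otimes\Lambda^1\to\cdots\to\Gamma^1\otimes\Lambda^{n-1}\to\Lambda^n\to0.$$
By (4), it gives $\partial\Lambda^n\simeq\Sigma^{n-1}\partial\Gamma^n$.

Let $C$ be the dual de Rham complex of weight $pn$. Thus
$$C_i=\Gamma^{pn-i}\otimes\Lambda^i,\qquad H_i(C)=\Gamma^{n-i}\otimes\Lambda^i.$$
By (4), only the terms $C_0$ and $C_{pn}$ survive stabilization. Likewise, only the homology functors $H_0(C)$ and $H_n(C)$ survive. Filtering $C$ by its terms, and then by its homology, gives cofiber sequences
$$\partial\Gamma^{pn}\to\partial C\to\Sigma^{2pn-1}\partial\Gamma^{pn},\qquad \Sigma^{2n-1}\partial\Gamma^n\to\partial C\to\partial\Gamma^n.$$
Take $n=p^{k-1}$ and write $g_k(j)=\dim\pi_j\partial\Gamma^{p^k}$. The long exact sequences give
$$g_k(j)\le g_k(j-2p^k+2)+g_{k-1}(j)+g_{k-1}(j-2p^{k-1}+1).$$
The coefficients of $\Pi_k$ satisfy this recursion with equality. Also $g_k(j)=0$ for $j<0$, and $\partial\Gamma^1=H$. The lemma follows by induction on $k$ and then on $j$. ∎

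### A lower bound for the image

Say that a class in $\tilde H^j(K_r;\mathbb F)$ has *weight $n$* if it lies in the image of
$$q_n^*:\big(\pi_j\Gamma^n(K_r)\big)^*\to\tilde H^j(K_r;\mathbb F).$$
A class may have several weights. By Dold–Kan, a class has weight $n$ exactly when it is represented by a simplicial map $K_r\to K_j$ of the form $v\mapsto\ell(v^{\otimes n})$, with $\ell:\Gamma^n(K_r)\to K_j$ linear. Let $\iota_r\in\tilde H^r(K_r)$ be the fundamental class.

**Lemma 2.3.**

1. *Let $\theta,\theta'$ be cohomology operations. If $\theta\iota_r\in\tilde H^j(K_r)$ has weight $n$ and $\theta'\iota_j$ has weight $n'$, then $\theta'\theta\iota_r$ has weight $nn'$.*
2. *Let $r>2s\geq0$. The classes $Sq^s\iota_r$ (for $p=2$) and $P^s\iota_r,\ \beta P^s\iota_r$ (for odd $p$) have weight $p$.*

*Proof.* (1) Let $\ell,\ell'$ be the corresponding linear maps. The composite operation is represented by $v\mapsto\ell''(v^{\otimes nn'})$, where $\ell''$ is the restriction of $\ell'\circ\Gamma^{n'}(\ell)$ to $\Gamma^{nn'}(K_r)\subset\Gamma^{n'}\Gamma^n(K_r)$.

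(2) Recall Steenrod's construction [SE, Chapter VII]. Let $\epsilon:W\to\mathbb F$ be a free resolution over the cyclic group $C_p$. Let $M$ be a simplicial vector space and $u$ an $r$-cocycle on $NM$. The shuffle map $(NM)^{\otimes p}\to N(M^{\otimes p})$ is a natural equivariant quasi-isomorphism. So $\epsilon\otimes u^{\otimes p}$ defines a class
$$\mathcal P(u)\in H^{pr}\big(W\otimes_{C_p}N(M^{\otimes p})\big),$$
natural for linear maps in $M$.

When $M=\tilde{\mathbb F}[X]$, restriction along the diagonal of $X$ gives a class
$$\sum_i w_i\times D_i(u)\in H^*(C_p)\otimes\tilde H^*(X),$$
where $w_i$ generates $H^i(C_p)$. Each operation in the statement is a nonzero scalar multiple of some $D_i$.

Now take $X=K_r$. The class $\iota_r$ is pulled back along the linear map $\Phi(K_r)\to K_r$, $[v]\mapsto v$. By naturality, $\sum w_i\times D_i(\iota_r)$ is pulled back along the equivariant map
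$$\Phi(K_r)\to K_r^{\otimes p},\qquad [v]\mapsto v^{\otimes p}.$$
This map factors through $\Gamma^p(K_r)$, on which $C_p$ acts trivially. Hence the class comes from $H^*(C_p)\otimes(\pi_*\Gamma^p(K_r))^*$ under $1\otimes q_p^*$. So every $D_i(\iota_r)$ has weight $p$. ∎

**Lemma 2.4.** *The Poincaré series of the image of $A_*\to\pi_*\partial\Gamma^{p^k}$ is coefficientwise at least $\Pi_k(t)$.*

*Proof.* The case $k=0$ is clear. For $k\geq1$, consider the admissible monomials
$$Sq^{s_1}\cdots Sq^{s_k}\qquad(s_i\ge2s_{i+1},\ s_k\ge0)$$
if $p=2$, and
$$\beta^{\epsilon_1}P^{s_1}\cdots\beta^{\epsilon_k}P^{s_k}\qquad(s_i\ge ps_{i+1}+\epsilon_{i+1},\ s_k\ge0,\ \epsilon_i\in\{0,1\})$$
if $p$ is odd. They are linearly independent in the Steenrod algebra.

Put $r_k=s_k$. For $i<k$ put $r_i=s_i-2s_{i+1}$, respectively $r_i=s_i-ps_{i+1}-\epsilon_{i+1}$. The $r_i$ are arbitrary nonnegative integers. The degree of the monomial is
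$$\sum r_i(2^i-1),\qquad\text{respectively}\qquad\sum r_i(2p^i-2)+\sum\epsilon_i(2p^{i-1}-1).$$
So these monomials are counted by $\Pi_k(t)$.

Fix $j$. For all large $r$ we have $\tilde H_{j+r}(K_r)=A_j$. Applied to $\iota_r$, the monomials of degree $j$ then give linearly independent classes, which have weight $p^k$ by Lemma 2.3. So the rank of (3), for $n=p^k$, is at least the coefficient of $t^j$ in $\Pi_k$.

The kernels of (3) form an increasing sequence of subspaces of the finite-dimensional space $A_j$. They stabilize, so the same rank bound holds in the colimit. ∎

### Proof of Theorem A

By Lemmas 2.2 and 2.4, the map $A_*\to\pi_*\partial\Gamma^{p^k}$ is surjective, and its target has Poincaré series $\Pi_k$. By Lemma 2.1 its kernel is therefore exactly $\mathfrak a_k$.

Choose a nullhomotopy in $\partial\Gamma^{p^k}$ of $\xi_{k+1}$ if $p=2$, or of $\tau_k$ if $p$ is odd. It determines a map of associative $A$-algebras $A\langle k\rangle\to\partial\Gamma^{p^k}$. By (K1) this map is an equivalence.

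For the tower, let $\mathrm{Ver}:\Gamma^{pn}(V)\to\Gamma^n(V)$ be dual to the $p$-th power map $\mathrm{Sym}^n(V^*)\to\mathrm{Sym}^{pn}(V^*)$. The products on the functors $\Gamma^n$ are dual to the components of the algebra map
$$\mathrm{Sym}(V^*\otimes W^*)\to\mathrm{Sym}(V^*)\otimes\mathrm{Sym}(W^*),$$
which commutes with $p$-th powers. So $\mathrm{Ver}$ is monoidal. Also $\mathrm{Ver}\circ q_{pn}=q_n$, because $h(v)^p=h(v)$ in $\mathbb F_p$ for $h\in\mathrm{Sym}^n(V^*)$.

Stabilizing gives the tower of $E_\infty$-$A$-algebras. Its limit is $A$, since $\mathfrak a_k$ vanishes below degree $2p^k-1$. Restriction along the swap automorphism of $A$ gives the conjugate statements. ∎

## 3. Iterated cones: proof of Theorem B

From now on $p=2$. Infinite smash products of cones are colimits of the finite ones along the unit maps. A map of $A$-modules is *unital* if it preserves the given maps from $A$ up to homotopy.

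**Lemma 3.1.** *Let $X$ have a unital multiplication $\mu$. Let $x_1,x_2,\dots\in A_*$ be homogeneous elements that map to zero in $\pi_*X$.*

1. *Each $x_i$ is null as an $A$-module self-map of $X$.*
2. *There is a unital map $A/(x_1,x_2,\dots)\to X$.*
3. *If $X$ is an $E_\infty$-$A$-algebra, there is an equivalence of $X$-modules*
$$X\wedge_AA/(x_1,x_2,\dots)\simeq X\wedge\bigwedge_i(S^0\vee S^{|x_i|+1}).$$

*Proof.* Let $\eta$ be the unit. Multiplication by $x_i$ is $\mu\circ(\eta x_i\wedge1)$, which proves (1).

For (2), extend $\eta$ to maps $u_i:A/x_i\to X$. Put $f_1=u_1$ and $f_{n+1}=\mu\circ(f_n\wedge u_{n+1})$. These maps are compatible up to homotopy, so they extend over the mapping telescope.

For (3), $X\wedge_AA/x_i$ is the cofiber of a null map of $X$-modules $\Sigma^{|x_i|}X\to X$. Smash the resulting splittings together over $X$. ∎

In particular, part (2) gives the equivalence $A/(\xi_i:i>k)\simeq A\langle k\rangle$ of [BHLSZ].

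**Proposition 3.2.** *For $k,m,n\ge0$, the algebra $A\langle k\rangle/(\zeta_{m+1},\dots,\zeta_{m+k+n})$ is an $E_\infty$-algebra over $A\langle k\rangle\wedge_A\overline{A\langle m\rangle}$.*

*Proof.* By Theorem A, $A\langle k\rangle\wedge_A\overline{A\langle m\rangle}$ is a connective $E_\infty$-$A$-algebra. By (K3) the algebra in question is one of its Postnikov truncations. Truncation maps of connective $E_\infty$-rings are $E_\infty$ maps. ∎

Write $T_{k,m}$ for the case $n=0$. By (K2),
$$T_{k,m}\simeq A/(\xi_{k+1},\xi_{k+2},\dots;\ \zeta_{m+1},\dots,\zeta_{m+k}),\qquad \pi_*T_{k,m}=A_*/(\mathfrak a_k+\bar{\mathfrak a}_m).\tag{5}$$

The next lemma also follows from [BHLSZ, Theorem 1.3]. We give a proof to make clear that it requires no coherence of the multiplication.

**Lemma 3.3.** *Let $X$ have a unital multiplication. If $\xi_i$ maps to zero in $\pi_*X$, then so does $\xi_{i+1}$. The same holds for the $\zeta_i$.*

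*Proof.* Put $d=2^i-1$. The self-map $\xi_i:\Sigma^dA/\xi_i\to A/\xi_i$ vanishes on the bottom cell. It therefore factors through the top cell, by way of a class $c\in\pi_{2d+1}(A/\xi_i)$. By (K4), $c\neq0$.

Choose a unital map $f:A/\xi_i\to X$. By Lemma 3.1(1), $f\circ\xi_i=\xi_i\circ f=0$. The exact sequence
$$\pi_{d+1}X\xrightarrow{\ \xi_i=0\ }\pi_{2d+1}X\to[\Sigma^dA/\xi_i,X]_A$$
then shows that $f_*c=0$.

Apply this first to $X=A\langle i-1\rangle$. It shows that $c$ lies in $\mathfrak a_{i-1}/(\xi_i)$. The only nonzero element of this ideal in degree $2d+1$ is $\xi_{i+1}$, so $c=\xi_{i+1}$. The statement for general $X$ follows, and conjugation gives the statement for the $\zeta_i$. ∎

### Proof of Theorem B

Clearly (2) implies (1). Since $\pi_0X=\mathbb F_2$, the unit of any unital multiplication is the canonical map $A\to X$.

If $J$ is empty, the theorem follows from (K4) and Theorem A. The case of empty $I$ is conjugate. So assume both sets are nonempty, and put $T=T_{k,m}$ and $N=k+m$. All the elements coned off in $X$ vanish in $T_*=\pi_*T$.

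**Condition (3) implies (2).** For each $i>N$, choose an element $\chi_i\in\{\xi_i,\zeta_i\}$ among those coned off in $X$. Then
$$A_*=\mathbb F_2[\xi_1,\dots,\xi_N][\chi_{N+1},\chi_{N+2},\dots].$$
Consider the sequence
$$\sigma=(\xi_{k+1},\dots,\xi_N,\ \zeta_{m+1},\dots,\zeta_N,\ \chi_{N+1},\chi_{N+2},\dots).$$
By (K2), its first $N$ terms form a regular sequence in $\mathbb F_2[\xi_1,\dots,\xi_N]$ with quotient $T_*$. So $\sigma$ is regular in $A_*$, and $A_*/(\sigma)\to T_*$ is an isomorphism. Lemma 3.1(2) now gives an equivalence $A/(\sigma)\simeq T$.

There is one remaining cone in $X$ for each $i\in I\cap J$ with $i>N$. By Lemma 3.1(3),
$$X\simeq T\wedge\bigwedge_{i\in I\cap J,\ i>N}(S^0\vee S^{2^i}).$$
Give each $S^0\vee S^{2^i}$ the trivial square-zero $E_\infty$-structure. The right side is then an $E_\infty$-$A$-algebra.

**Condition (1) implies (3).** We first show that $X$ is a sum of suspensions of $T$. By Lemma 3.3, the ideal $\mathfrak a_k+\bar{\mathfrak a}_m$ maps to zero in $\pi_*X$. By (5) and Lemma 3.1(2), there is a unital map $f:T\to X$. The map
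$$\nu=\mu\circ(f\wedge1):T\wedge_AX\to X$$
is a retraction of the canonical map $X\to T\wedge_AX$.

By Lemma 3.1(3), $\pi_*(T\wedge_AX)$ is a free $T_*$-module. So $\pi_*X$ is a projective $T_*$-module. It is bounded below and $T_*$ is connected, so it is free. Choose a homogeneous basis $\{y\}$. The maps $\nu\circ(1\wedge y):\Sigma^{|y|}T\to X$ give an equivalence of $A$-modules
$$\bigvee_y\Sigma^{|y|}T\simeq X.$$

Now apply $H\wedge_A-$. Let $c_i$ be the number of elements of degree $2^i-1$ coned off in $X$, counted with multiplicity. Let $d_i$ be the corresponding number for the presentation (5) of $T$. By Lemma 3.1(3), comparison of Poincaré series gives
$$\prod_{i\ge1}(1+t^{2^i})^{c_i-d_i}=\sum_yt^{|y|}.\tag{6}$$
For $i\le N$ we have $c_i\le d_i$, by the definition of $k$ and $m$. For $i>N$ we have $d_i=1$ and $c_i\le2$. So every exponent in (6) is at most $1$.

Suppose some exponent is negative, and let $i$ be the first such index. The earlier factors multiply to a polynomial of degree at most $2^i-2$. The later factors are congruent to $1$ modulo $t^{2^{i+1}}$. The coefficient of $t^{2^i}$ on the left of (6) is therefore $c_i-d_i<0$, which is impossible.

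Hence $c_i=d_i$ for $i\le N$, and $c_i\ge1$ for $i>N$. These are precisely the three inclusions required in (3). ∎

## 4. Invariant primes: proof of Theorem C

### Power operations

Regard $A$ as an $E_\infty$-$H$-algebra through $\eta_L$. The kernel of any $E_\infty$-$A$-algebra is invariant, by naturality of the Dyer–Lashof operations.

The total operation $Q(t)=\sum_iQ^it^i$ is a ring map $A_*\to A_*[[t]]$. For homogeneous $h$,
$$Q(t)h=t^{|h|}\big(h^2+Q_1(h)t+\cdots\big).$$
Extend $Q_1$ additively to inhomogeneous elements. The Cartan formula and Steinberger's calculation [BMMS, III.2] give
$$Q_1(hh')=Q_1(h)h'^2+h^2Q_1(h'),\qquad Q_1\zeta_l=\zeta_{l+1}\quad(l\geq1).\tag{7}$$
We also use the formula of Bisson and Joyal [BJ]; see [W, §5]:
$$\sum_{i\ge0}Q(t)(\xi_i)\,\Big(x+\frac{x^2}{t}\Big)^{2^i}=\xi(x)+\frac{\xi(x)^2}{\xi(t)}.\tag{8}$$
Our convention is Milnor's: $\eta_R(x)=\xi(\eta_Lx)$ for the generator $x\in H^1(\mathbb{RP}^\infty)$. Formula (8) is the image under $\eta_R$ of the identity $Q(t)x=x+x^2/t$, by naturality of the Tate-valued Frobenius.

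Call an additive power series *strict* if its linear coefficient is $1$. For a field $K$ of characteristic $2$, ungraded ring maps $A_*\to K$ correspond to strict additive series $f$ over $K$, by $\xi\mapsto f$. Write $h(f)$ for the image of $h\in A_*$, and put $\varphi_s(x)=x+x^2/s$.

Fix an invariant prime $\mathfrak p\ne0$. Let $Z(K)$ be the set of series $f$ with $h(f)=0$ for all $h\in\mathfrak p$. Homogeneity of $\mathfrak p$ and formula (8) give, respectively:

- **(Z1)** If $f\in Z(K)$ and $c\in K^\times$, then $cf(x/c)\in Z(K)$.
- **(Z2)** If $f\in Z(K)$, then $\varphi_{f(t)}\circ f\circ\varphi_t^{-1}\in Z\big(K((t))\big)$.

Let $L$ be an algebraic closure of the fraction field of $A_*/\mathfrak p$. Let $f\in Z(L)$ be the image of $\xi$.

### The generic series is a quotient of polynomials

**Lemma 4.1.** *There are nonzero additive polynomials $a,b$ over $L$ with $f\circ b=a$.*

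*Proof.* Choose $0\neq h\in\mathfrak p$ of least total degree as a polynomial in the $\zeta_l$. Say $h\in\mathbb F_2[\zeta_1,\dots,\zeta_M]$. It is not constant. It is not a square, since its square root would lie in $\mathfrak p$. So some $\partial h/\partial\zeta_l$ is nonzero, and by minimality this derivative is not in $\mathfrak p$.

Let $c_l\in L$ be the image of $\partial h/\partial\zeta_l$. These elements are not all zero. By (7) and induction,
$$Q_1^n(h)=\sum_{l=1}^M\Big(\frac{\partial h}{\partial\zeta_l}\Big)^{2^n}\zeta_{l+n}\qquad(n\ge1),$$
and this element lies in $\mathfrak p$. Write $f^{-1}(x)=\sum g_ix^{2^i}$, so that $g_i$ is the image of $\zeta_i$. Then $\sum_lc_l^{2^n}g_{l+n}=0$ for all $n\ge1$.

Put
$$a(x)=\sum_{l=1}^Mc_l^{1/2^l}x^{2^{M-l}}.$$
For $n\ge1$, the coefficient of $x^{2^{M+n}}$ in $f^{-1}\circ a$ is $\sum_lg_{l+n}c_l^{2^n}=0$. So $b=f^{-1}\circ a$ is a polynomial. ∎

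We need an elementary consequence of right division of additive polynomials. If an additive polynomial $e$ has a root $s\neq0$, then $e=e'\circ(x^2+sx)$ for some additive $e'$. If its linear coefficient is zero, the same holds with $s=0$. In particular, every nonzero additive polynomial over $L$ has the form
$$c\cdot(x^2+s_rx)\circ\cdots\circ(x^2+s_1x),\qquad c\in L^\times,\ s_i\in L.\tag{9}$$

Choose $a,b$ in Lemma 4.1 with $\deg b$ minimal. A common right factor $x^2+sx$ could be cancelled. So $a$ and $b$ have no common nonzero root, and their common linear coefficient is nonzero. After precomposing with a scalar, we may assume both are strict. Define $k$ and $m$ by $\deg a=2^k$ and $\deg b=2^m$.

### Moving the roots

**Proposition 4.2.** $\mathfrak p=\mathfrak p_{k,m}$.

*Proof.* Since $f=a\circ b^{-1}$, the map $A_*\to L$ factors through (2). Hence $\mathfrak p_{k,m}\subset\mathfrak p$. If $k=m=0$, then $\mathfrak p_{k,m}$ is maximal and we are done. Assume $k+m>0$.

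Let $\Omega\subset\mathbb A^{k+m}$ be the open set of $\mathbb F_2$-linearly independent tuples. For $z\in\Omega$, let $U$ be the span of the first $k$ coordinates and $U'$ the span of the last $m$. Define
$$a_z(x)=x\prod_{0\ne u\in U}(1+x/u),\qquad b_z(x)=x\prod_{0\ne u\in U'}(1+x/u),\qquad f_z=a_z\circ b_z^{-1}.$$
The polynomials $a_z$ and $b_z$ are strict and additive. The coefficients of $f_z$ are regular functions on $\Omega$.

As $z$ ranges over $\Omega(L)$, the pairs $(a_z,b_z)$ are exactly the pairs of strict additive polynomials of degrees $2^k,2^m$ with no common nonzero root. Therefore the set
$$Y=\{z\in\Omega(L):f_z\in Z(L)\}$$
is nonempty. We will show that $Y=\Omega(L)$. Since $f_{cz}(x)=cf_z(x/c)$, property (Z1) shows that $Y$ is stable under nonzero scalars. Below, polynomials are applied to tuples coordinatewise.

*Claim. If $z\in Y$, $s_0\in L$ and $z^2+s_0z\in\Omega(L)$, then $z^2+s_0z\in Y$.*

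Let $s$ be an indeterminate, and put $z'=\varphi_s(z)\in\Omega\big(L((s))\big)$. We have
$$a_{z'}\circ\varphi_s=\varphi_{a_z(s)}\circ a_z,\qquad b_{z'}\circ\varphi_s=\varphi_{b_z(s)}\circ b_z.$$
Indeed, both sides of the first identity are strict additive polynomials of degree $2^{k+1}$ that vanish on $U+\mathbb F_2s$. The second identity is proved in the same way. It follows that
$$f_{z'}=\varphi_{a_z(s)}\circ f_z\circ\varphi_{b_z(s)}^{-1}.$$
The substitution $t=b_z(s)$ identifies $L((t))$ with $L((s))$ and sends $f_z(t)$ to $a_z(s)$. So $f_{z'}\in Z\big(L((s))\big)$ by (Z2). By (Z1), the same holds with $z'$ replaced by $sz'=z^2+sz$.

Thus for each $h\in\mathfrak p$, the rational function $h(f_{z^2+sz})\in L(s)$ is zero. It is regular at $s_0$, and evaluating there proves the claim.

Now fix $z\in Y$ and let $w\in\Omega(L)$ be arbitrary. The Moore matrix $(z_i^{2^j})$, with $0\le j<k+m$, is invertible: a nonzero additive polynomial of degree less than $2^{k+m}$ cannot vanish on the span of $z$. So there is an additive polynomial $e$ with $e(z)=w$.

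Since $w\in\Omega(L)$, the polynomial $e$ is injective on the span of $z$. Factor $e$ as in (9). Every partial composite is also injective on this span, so it sends $z$ into $\Omega(L)$. Repeated use of the claim, followed by a scaling, gives $w\in Y$.

Hence $Y=\Omega(L)$. The pairs $(a_z,b_z)$ fill a nonempty Zariski open subset of the coefficient space $L^{k+m}$. For $h\in\mathfrak p$, the image of $h$ under (2) vanishes on this subset, and so it is zero. Thus $\mathfrak p\subset\mathfrak p_{k,m}$. ∎

### Proof of Theorem C

**Part 1.** By Proposition 4.2, every nonzero invariant prime is some $\mathfrak p_{k,m}$. The zero ideal is the kernel of $A$ itself.

To realize $\mathfrak p_{k,m}$, use Theorem A to form the $E_\infty$-ring
$$E=A\langle k\rangle\wedge_HA\langle m\rangle,$$
where both factors are $H$-algebras through their left units. Then $\pi_*E=\mathbb F_2[a_1,\dots,a_k,b_1,\dots,b_m]$, where the $a_i$ and $b_j$ are the Milnor generators of the two factors.

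There are three $E_\infty$ maps $H\to E$: the common left unit $\lambda$, and the two right units $\rho_1,\rho_2$. In $E^*(\mathbb{RP}^\infty)=E^*[[\lambda x]]$ we have
$$\rho_1x=a(\lambda x),\qquad \rho_2x=b(\lambda x).$$
Let $A\to E$ be the $E_\infty$ map that is $\rho_2$ on the left factor and $\rho_1$ on the right factor. Since $\eta_Rx=\xi(\eta_Lx)$, this map sends $\xi$ to $a\circ b^{-1}$. Its kernel is $\mathfrak p_{k,m}$, which is therefore invariant.

If $k\ge k'$ and $m\ge m'$, setting the extra variables to zero shows that $\mathfrak p_{k,m}\subset\mathfrak p_{k',m'}$.

For the converse, put $M=k+m+1$, $\xi_0=b_0=1$, and $\xi_i=0$ for $i<0$. In the target of (2), the coefficient of $x^{2^n}$ in $\xi\circ b$ vanishes for $n>k$. Raising it to the power $2^{M-n}$ gives
$$\sum_{j=0}^m\xi_{n-j}^{2^{M-n}}\,b_j^{2^{M-j}}=0\qquad(k<n\le M).$$
This is a square linear system with a nonzero solution over a domain. Hence
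$$\det\Big(\xi_{n-j}^{2^{M-n}}\Big)_{k<n\le M,\ 0\le j\le m}\in\mathfrak p_{k,m}.$$
Modulo $\mathfrak a_{k+1}$, the matrix is triangular with powers of $\xi_{k+1}$ on the diagonal. So $\mathfrak p_{k,m}\not\subset\mathfrak p_{k+1,0}$.

If $k'>k$, then $\mathfrak p_{k',m'}\subset\mathfrak p_{k+1,0}$, and therefore $\mathfrak p_{k,m}\not\subset\mathfrak p_{k',m'}$. Conjugation exchanges $\mathfrak p_{k,m}$ and $\mathfrak p_{m,k}$, which handles the case $m'>m$.

**Part 2.** Define a ring map $\psi:A_*\to A_*[[t]]$ by $\psi(h)=t^{-|h|}Q(t)h$ on homogeneous elements. It satisfies $\psi(h)\equiv h^2$ modulo $t$.

Let $\mathfrak b$ be a nonzero proper invariant ideal, and let $\mathfrak p$ be a minimal prime over $\mathfrak b$. Then $\mathfrak p$ is homogeneous. The kernel $\mathfrak q$ of
$$A_*\xrightarrow{\psi}A_*[[t]]\to(A_*/\mathfrak p)[[t]]$$
is prime. It contains $\mathfrak b$ by invariance. It is contained in $\mathfrak p$, as one sees by setting $t=0$. By minimality $\mathfrak q=\mathfrak p$, which says that $\mathfrak p$ is invariant.

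By Part 1, the minimal primes over $\mathfrak b$ are ideals $\mathfrak p_{k,m}$ indexed by an antichain in $\mathbb N^2$. Such an antichain is finite. This proves the statement about radicals. Finite products of the algebras $E$ above have the finite intersections as their kernels.

**Part 3.** For $k=m=1$, put $c=a_1+b_1$. Then $b^{-1}(x)=\sum_{i\ge0}b_1^{2^i-1}x^{2^i}$, and
$$a\circ b^{-1}(x)=x+c\,\big(b^{-1}(x)\big)^2=x+\sum_{i\ge1}c\,b_1^{2^i-2}x^{2^i}.$$
So $A_*/\mathfrak p_{1,1}$ is the subring of $\mathbb F_2[b_1,c]$ generated by the elements $cb_1^{2^i-2}$. Grade it by powers of $c$. The part of degree zero is $\mathbb F_2$, and the part of degree one is infinite-dimensional. This ring is therefore not Noetherian. For $k,m\ge1$, the ring $A_*/\mathfrak p_{k,m}$ surjects onto it and is not Noetherian either.

Suppose $A_*/\mathfrak b$ is nonzero, reduced, Noetherian and realized by an $E_\infty$-$A$-algebra. Then $\mathfrak b\neq0$. By Part 2 and the preceding paragraph, $\mathfrak b$ is a finite intersection of ideals of the forms $\mathfrak a_k$ and $\bar{\mathfrak a}_m$. Each family is a descending chain beginning with the augmentation ideal. So $\mathfrak b=\mathfrak a_k\cap\bar{\mathfrak a}_m$ for some $k,m$.

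Conversely, Proposition 3.2 allows us to form the pullback of $E_\infty$-$A$-algebras
$$B=A\langle k\rangle\times_{T_{k,m}}\overline{A\langle m\rangle}.$$
Both maps to $T_{k,m}$ are surjective on homotopy groups. Hence
$$\pi_*B=A_*/\mathfrak a_k\times_{A_*/(\mathfrak a_k+\bar{\mathfrak a}_m)}A_*/\bar{\mathfrak a}_m=A_*/(\mathfrak a_k\cap\bar{\mathfrak a}_m).$$

**Part 4.** Sufficiency is Theorem A. Suppose $A/\!/\alpha$ is $E_\infty$. By (K5), its kernel is an invariant prime whose quotient ring is polynomial on $k$ generators. By Part 1 and the first paragraph of Part 3, this prime is $\mathfrak a_l$ or $\bar{\mathfrak a}_l$ for some $l$. Comparing Krull dimensions gives $l=k$.

The only nonzero element of degree $2^{k+1}-1$ in $\mathfrak a_k$ is $\xi_{k+1}$, and the only one in $\bar{\mathfrak a}_k$ is $\zeta_{k+1}$. The kernel contains $\alpha$, so $\alpha$ is one of these two elements. ∎
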